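# The delay of a KPP front at a semipermeable barrier: expansion to all orders and differentiability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang proved that a barrier of large resistance $\beta$ delays a KPP front by $\tau_\beta=\frac12\log\beta-\frac12\log\log\beta+C+o(1)$. Under the same hypotheses we expand $\tau_\beta$ to all orders in $1/\log\beta$ and compute the next two orders in closed form. The proof also expands the Bramson amplitude of small initial data to all orders, for every $C^2$ KPP reaction. This sharpens a theorem of Mytnik, Roquejoffre and Ryzhik even for the logistic equation. Finally, we prove that $\tau_\beta$ is differentiable on $[0,\infty)$ without any concavity assumption.

## 1. Introduction

Throughout,
$$f\in C^2([0,1]),\quad f(0)=f(1)=0,\quad f'(0)=1,\quad f'(1)<0,\quad 0<f(u)\le u\ \text{ on }(0,1).$$
We extend $f$ to a $C^2$ function on $\mathbb R$ with bounded derivatives. Put $g(u)=u-f(u)$, so that $0\le g(u)\le Cu^2$ on $[0,1]$. Let $G_t(x)=(4\pi t)^{-1/2}e^{-x^2/4t}$ and $m(t)=2t-\frac32\log t$, and let $\gamma$ be Euler's constant. The wave of speed 2 is normalized by
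$$U_*(z)=(z+B+o(1))e^{-z}\qquad(z\to+\infty).$$
This defines $B=B(f)$.

For $\beta\ge0$, let $u^\beta$ solve
$$u_t=u_{xx}+f(u)\ \ (x\ne0),\qquad u_x(t,0^-)=u_x(t,0^+),\qquad u(t,0^+)-u(t,0^-)=\beta u_x(t,0).$$
The initial datum $u_0:\mathbb R\to[0,1]$ is measurable, equals 1 near $-\infty$, and vanishes on a neighbourhood of $[0,\infty)$. Let $u_{\rm N}$ be the solution on $x<0$ with the same datum and a Neumann condition at 0. Set
$$I=\int_0^\infty e^{-2t}u_{\rm N}(t,0)\,dt,\qquad I_1=\int_0^\infty te^{-2t}u_{\rm N}(t,0)\,dt.$$

### Previous results

Piálek and Barton [PB] predicted that the delay grows logarithmically in $\beta$. Wang [W, Theorem 1.1] proved that, for some $\alpha_\beta>0$,
$$\sup_{x\ge0}|u^\beta(t,x)-U_*(x-m(t)-\log\alpha_\beta)|\to0\qquad(t\to\infty).\tag{1.1}$$
The same theorem shows that the far-field delay of arrival times is $\tau_\beta=\frac12\log(\alpha_0/\alpha_\beta)$ and is continuous in $\beta$. For strong barriers, [W, Theorem 1.4] gives
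$$\tau_\beta=\tfrac12\log\beta-\tfrac12\log\log\beta+\tfrac12\log\frac{\sqrt\pi\,\alpha_0}{I}+o(1).\tag{1.2}$$
For concave $f$, Wang also proved that $\tau_\beta$ is increasing and has a right derivative at $\beta=0$. The sequel [W2] obtains the precision (1.2) in higher dimensions.

A related problem concerns small data $e^{-L}\phi_0$ without a barrier. For $f(u)=u-u^2$, Mytnik, Roquejoffre and Ryzhik [MRR] showed that the amplitude of the limiting wave is a constant times $e^{-L}(L+2\log L+\mathrm{const}+O(L^{-c}))$ for some $c>0$. The resulting fluctuation theorem for branching Brownian motion was reproved probabilistically in [HLW].

### New results

**Theorem 1.** *Let $\Lambda$ be the large root of*
$$\Lambda-2\log\Lambda=\log\frac{\beta}{2I}-\frac{2I_1}{I}+B.$$
*There are constants $c_k=c_k(f,u_0)$ such that, for every $n\ge0$, as $\beta\to\infty$,*
$$\tau_\beta=\frac12\log\frac{\sqrt\pi\,\alpha_0\,\beta}{I}-\frac12\log\Big(\Lambda+\sum_{k=0}^n\frac{c_k}{\Lambda^k}\Big)+O(\Lambda^{-n-2}).$$
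*The constants $c_0,c_1,c_2$ depend on neither $f$ nor $u_0$, and*
$$c_0=\frac{1+3\gamma}2+\log(2\sqrt\pi),\qquad c_1=\frac52+3\gamma+\log\frac\pi{16}.\tag{1.3}$$

For example, put $L=\log\beta$ and $Y=2\log L+B-2I_1/I-\log(2I)+c_0$. The case $n=1$ says that the $o(1)$ in (1.2) equals
$$-\frac{Y}{2L}+\frac{Y^2-4Y-3+12\log2}{4L^2}+O\Big(\frac{\log^3L}{L^3}\Big).$$

Theorem 1 follows from a general result on weak inputs. Let $u$, with $0\le u\le1$, be a mild solution on $\mathbb R$ of
$$u_t=u_{xx}+f(u)+2j(t)\delta_0,\qquad u(0,\cdot)=\phi.\tag{1.4}$$
Define
$$\mathcal M(\kappa)=\int e^{(1+\kappa)x}\phi\,dx+2\int_0^\infty e^{-(2+2\kappa+\kappa^2)t}j\,dt,\qquad M=\mathcal M(0),\qquad\bar\xi=\frac{\mathcal M'(0)}M.$$
Write $M^{-1}e^{-\kappa\bar\xi}\mathcal M(\kappa)=\sum_k\mu_k\kappa^k$, so that $\mu_0=1$ and $\mu_1=0$.

**Theorem 2.** *Fix $C_0$. Suppose that $0\le j\le C_0M$ and $0\le\phi\le C_0M\mathbf 1_{x\le C_0}$, with $M>0$ small. Let $\Lambda$ be the large root of $\Lambda-2\log\Lambda=\log(1/M)+\bar\xi+B$. Then*
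$$\alpha:=\frac1{2\sqrt\pi}\lim_{t\to\infty}\int(x-2t)_+e^{x-2t}u(t,x)\,dx$$
*exists, and for every $n\ge0$*
$$\alpha=\frac M{2\sqrt\pi}\Big(\Lambda+\sum_{k=0}^n\frac{c_k}{\Lambda^k}+O(\Lambda^{-n-1})\Big).$$
*The implied constant depends only on $f,C_0,n$. Each $c_k$ is a polynomial in $\mu_2,\dots,\mu_k$ whose coefficients depend only on $f$. The constants $c_0,c_1,c_2$ are absolute, and (1.3) holds.*

For the logistic equation with $j=0$, $\alpha$ is the amplitude of the limiting wave [NRR, MRR]. The case $n=0$ then recovers the theorem of [MRR], whose constant $g_\infty$ equals $\gamma$. The terms beyond $c_0$ are new even in that case.

**Theorem 3.** *The map $\beta\mapsto\tau_\beta$ is differentiable on $[0,\infty)$, one-sidedly at 0. In particular, the expansion $\tau_\beta=\tau'_0\,\beta+o(\beta)$ holds without concavity.*

We do not claim that the series in Theorem 1 converges, or that $\tau_\beta$ is monotone for nonconcave $f$.

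### Method

Ahead of the front, the problem reduces to a free boundary problem for the heat equation, which we solve in powers of $1/\Lambda$. Near the front, we take the positions of the level sets as unknowns. Then $f$ enters only through one coefficient, so $C^2$ regularity suffices at every order. The sub- and supersolutions are nonlinear functions of the approximate level-set displacement.

The role of the Dirichlet heat equation comes from [HNRR, NRR]. Matched expansions of KPP fronts for large time appear in [EvS, G]. The computation of $c_0$ and $c_1$ was suggested by the Laplace identity of [BBD]. Our treatment of the state $u=1$ follows Fife and McLeod [FM]. A related displacement variable is used in [W2].

In Sections 7 and 8 we use (1.1) and the following facts from [W, Section 2 and Lemma 3.2]. None of them requires concavity.

* **(W1)** The heat kernel $P_\beta(t,x,y)$ of the interface problem is pointwise continuous in $\beta\ge0$, and $0\le P_\beta\le2G_t(x-y)$. The comparison principle holds.
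* **(W2)** $u^\beta(t,-x)\ge u^\beta(t,x)$ for $x>0$, and $u_x^\beta(t,0)\le0$.
* **(W3)** Let $\mathcal J_t[w]=\int(x-m(t)-t^{1/8})_+e^{x-2t}w(t,x)\,dx$. For large $t$, uniformly in $\beta$,
$$|\mathcal J_t[u^\beta]-2\sqrt\pi\alpha_\beta|\le Ct^{-3/8},\qquad u^\beta(t,m(t)+z)\le Cze^{-z}\quad(z\ge t^{1/8}).$$

## 2. A priori estimates

Sections 2–6 prove Theorem 2. Fix $N=8(n+3)$ and set
$$\varepsilon=1/\Lambda,\quad\lambda=\log\Lambda,\quad\eta=\varepsilon^N,\quad t_0=\Lambda^2\lambda^{-3},\quad T=\Lambda^{N/2},\quad R(t)=\lambda^2\sqrt t.$$
Constants depend only on $f,C_0,N$, and $\Lambda$ is large. We write $A\prec A'$ if $|A|\le\lambda^CA'$ for some such constant $C$.

We use the variables
$$z=x-2t-\bar\xi+\Lambda,\qquad s=\varepsilon^2t,\qquad y=\varepsilon z,\qquad V=e^{z-B}u=\Lambda^2M^{-1}e^{x-2t}u.$$
Away from the source, $V_t=V_{zz}-(g(u)/u)V$.

Put $U(\zeta)=U_*(\zeta-B)$ and $W=e^{\zeta-B}U$. Since $W''=e^{\zeta-B}g(U)$, we have $W=\zeta+O(e^{-\zeta/2})$ at $+\infty$, and this may be differentiated twice. At $-\infty$, $1-U$ decays exponentially.

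Dropping the absorption term gives
$$V\le\Gamma(t,z):=\Lambda^2\int_{t'<t}G_{t-t'}(z-\Lambda-\xi)\,d\nu(t',\xi).$$
Here $\nu$ is the image, under $\xi=x-2t'-\bar\xi$, of the probability measure
$$M^{-1}e^{x-2t'}\big[\phi(x)\,dx\,\delta_0(dt')+2j(t')\,dt'\,\delta_0(dx)\big].$$
It has uniformly exponential tails, and $\int e^{\kappa\xi-\kappa^2t'}d\nu=\sum\mu_k\kappa^k$. In particular, each $\mu_k$ is bounded.

Use $G_t(w)\le t^{-1/2}e^{\kappa^2t-\kappa w}$ and $\int_0^t(t-t')^{-1/2}e^{-t'}dt'\le C(1+t)^{-1/2}$. For the initial term when $t\le1$, use the pointwise bound on $\phi$ instead. This gives
$$V\le\Gamma\le C\Lambda^2(1+t)^{-1/2}e^{\kappa^2t-\kappa(z-\Lambda)}\qquad(|\kappa|\le\tfrac12).\tag{2.1}$$

We also need a standard spreading estimate. Let $w$ be a supersolution of $w_t=w_{xx}+f(w)$ with values in $[0,1]$, and suppose $w(0,\cdot)\ge\kappa>0$ on $[-\pi,\pi]$. Then
$$w(t,0)\ge c\kappa,\qquad 1-w(t,x)\le C\kappa^{-C}e^{-ct}\quad(|x|\le3).\tag{2.2}$$
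Indeed, $c\min(1,\kappa e^{t/2})\cos(x/2)$ is a subsolution on $[-\pi,\pi]$ for small $c$. After time $2\log(1/\kappa)$, $w$ therefore dominates a fixed nonzero solution. That solution tends to 1 uniformly on $|x|\le t$ [AW]. Since $f'(1)<0$, comparison there with $Ce^{-ct}\cosh(cx)$, for small $c$, gives the rate.

**Lemma 1.**

(a) *For $t=t_0$ and $|y-1|\le\frac12$,*
$$V-\Lambda\sum_{k\le N}\varepsilon^k\mu_k(-\partial_y)^kG_s(y-1)\prec\varepsilon^{N+1}\Lambda G_s(y-1).$$

(b) *If $t\ge t_0$ and $|z-\Lambda|\ge\frac12\lambda^{3/2}\sqrt t$, then $u\le(1+\eta)U(z+2\lambda^2)$.*

(c) *If $t_0\le t\le T$ and $-\Lambda\le z\le2R(t)$, then $u\ge(1-\eta)U(z+\lambda^5)$. If moreover $z\le-\lambda^5/2$, then $u\ge1-\eta$.*

*Proof.* On $z\ge\lambda^2$, (2.1) gives $g(u)/u\le e^{-\lambda^2/2}$. Let $\Gamma^D$ solve the same problem as $\Gamma$ on $z>\lambda^2$, with zero boundary value. For $t\le T$ and $z\ge\lambda^2$, comparison gives
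$$V\ge(1-e^{-\lambda^2/3})\Gamma^D,\qquad\Gamma^D\ge\Gamma-\sup_{t'\le t}\Gamma(t',\lambda^2).\tag{2.3}$$

(a) Here $s=\lambda^{-3}$ and $G_s(y-1)\ge e^{-\lambda^3/16}$. By (2.1) with $\kappa=-\Lambda/(2t_0)$, the supremum in (2.3) is at most $C\Lambda^2e^{-\lambda^3/4}$. So it suffices to expand $\Gamma$. The part of $\nu$ where $t'+|\xi|>\lambda^4$ contributes $O(e^{-c\lambda^4})$, both to $\Gamma$ and to the $\mu_k$. On the remaining part, apply Taylor's formula in $\varepsilon$ to $\Lambda G_{s-\varepsilon^2t'}(y-1-\varepsilon\xi)$.

(b) Taking $\kappa=\pm\frac14\lambda^{3/2}t^{-1/2}$ in (2.1) gives $u\le e^{-z-\lambda^3/20}$. This suffices for $z\ge-3\lambda^2$, where $U(z+2\lambda^2)\ge ce^{-z-3\lambda^2}$. For smaller $z$ we have $(1+\eta)U(z+2\lambda^2)\ge1$.

(c) The Dirichlet kernel is $G_t(z-z')(1-e^{-(z-\lambda^2)(z'-\lambda^2)/t})$, and $\nu$ gives mass at least $\frac12$ to a fixed compact set. Hence (2.3) yields
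$$V\ge e^{-C\lambda^4}\qquad(t_0/2\le t\le T,\ \ \lambda^2+1\le z\le2R(t)).$$
If $-\Lambda\le z\le\lambda^2+1$, the same point $x$ had coordinate $\lambda^2+5$ at time $t-(\lambda^2+5-z)/2\ge t_0/2$. Apply (2.2) from that time with $\kappa=e^{-C\lambda^4}$. We obtain $u\ge1-\eta$ for $z\le-\lambda^5/2$, and $u\ge e^{-C\lambda^4}\min(1,e^{-z})$ in the whole range. Finally, $U(z+\lambda^5)\le e^{-\lambda^5/3}\min(1,e^{-z})$ for $-\lambda^5/2\le z\le2R$. ∎

The next lemma lets us stop the analysis at time $T$.

**Lemma 2.** *The moment $J(t)=\int_0^\infty zV\,dz$ converges, and*
$$|J(t)-J(\infty)|\le C\Lambda^3t^{-1/4}\log t\qquad(t\ge\Lambda^2).$$
*Moreover, $2\sqrt\pi\alpha=\lim_{t\to\infty}\mathcal J_t[u]=M\Lambda^{-2}J(\infty)$.*

*Proof.* Let $J_\pm=\int(z\mp3\log t)_+V\,dz$ and $\mathfrak m=\int_{-3\log t}^\infty V\,dz$. For $t\ge\Lambda^2$ the source lies to the left of $-3\log t$. Splitting the last integral at distance $t^{1/4}$ from its endpoint and using (2.1), we get
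$$\mathfrak m\le t^{-1/4}(C\Lambda^2+J_-).$$
Since $u\le1$,
$$J_-'\le V(t,-3\log t)+3\mathfrak m/t\le Ct^{-3}+3\mathfrak m/t.$$
Also $J_-(\Lambda^2)\le C\Lambda^3$, by (2.1) with $\kappa=\varepsilon$. Gronwall's inequality now gives $J_-\le C\Lambda^3$. Hence $\mathfrak m\le C\Lambda^3t^{-1/4}$ and $J_-'\le C\Lambda^3t^{-5/4}$.

On $z\ge3\log t$ we have $g(u)/u\le Ct^{-2}$, so
$$J_+'\ge-3\mathfrak m/t-Ct^{-2}J_+\ge-C\Lambda^3t^{-5/4}.$$
The first assertion follows because $J_+\le J\le J_-\le J_++6\mathfrak m\log t$. The second follows because moving the cutoff to the right by $O(t^{1/8})$ changes the moment by $O(t^{1/8}\mathfrak m)\to0$. ∎

## 3. The inner expansion

Write $\mathcal P[w]=w_t-w_{zz}-2w_z-f(w)$. Given $h(t,\zeta)$ with $h':=\partial_\zeta h>-1$, define $w$ by
$$w(t,\zeta+h(t,\zeta))=U(\zeta).$$
We call $h$ the *displacement* of $w$. Put $a=1+U''/U'$, so that $f(U)/U'=-1-a$. Since $w_z=U'/(1+h')$ and $w_t=-w_zh_t$, the chain rule gives
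$$\mathcal P[w]=|w_z|\,\mathcal N[h],\qquad\mathcal N[h]=h_t-h''-2ah'-h'^2+\mathcal R[h],\tag{3.1}$$
where
$$\mathcal R[h]=h''\Big(1-\frac1{(1+h')^2}\Big)+\frac{(a+h')h'^2}{1+h'}.$$

The coefficient $a$ has a positive limit at $-\infty$. At $+\infty$ we have $a=a_\infty+O(e^{-\zeta/2})$, where $a_\infty=1/(\zeta-1)$. With $\varpi=-e^\zeta U'$, the equation $H''+2aH'=F$ is solved by
$$H'(\zeta)=\varpi(\zeta)^{-2}\int_{-\infty}^\zeta\varpi^2F.\tag{3.2}$$
If $F$ is continuous and polynomially bounded, so are $H,H',H''$.

Treat the time derivatives $X^{(i)}$, $i\ge1$, of a function $X(t)$ as indeterminates of weight $i$. We seek a formal solution $h=X+\sum_{k\ge1}H_k$ of $\mathcal N[h]=0$. Here $H_k$ is a homogeneous polynomial of weight $k$ whose coefficients are functions of $\zeta$. The equations are
$$H_k''+2aH_k'=F_k,$$
where $F_1=\dot X$, and $F_k$ is $\partial_tH_{k-1}$ plus a polynomial in $a$ and the $H_i',H_i''$ with $i<k$. We solve them by (3.2). This leaves an additive constant in each $H_k$, which is fixed below.

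On $\zeta\ge2$ there are smooth solutions $H_k^\infty$ of the same hierarchy, with $a_\infty$ in place of $a$, such that
$$\partial_\zeta^i(H_k-H_k^\infty)=O(\zeta^Ce^{-\zeta/2})\qquad(i\le2).\tag{3.3}$$
Indeed, by induction $H_k$ solves its new equation up to an error $E=O(\zeta^Ce^{-\zeta/2})$. We remove this error by subtracting the decaying function whose derivative is $-(\zeta-1)^{-2}\int_\zeta^\infty(r-1)^2E\,dr$. By their equations, all derivatives of the $H_k^\infty$ are polynomially bounded.

With $H^\infty=\sum H_k^\infty$, define a formal series $\mathcal V(r)=r+\sum_{k\ge1}P_k(r)$, graded by weight, through
$$\mathcal V(\zeta+H^\infty(\zeta))=\zeta e^{H^\infty(\zeta)}.\tag{3.4}$$
The computation (3.1) also applies to the linear reaction $f(u)=u$ and its wave $e^B\zeta e^{-\zeta}$, whose coefficient is $a_\infty$. Hence $e^X\mathcal V(z-X)$ formally solves the heat equation:
$$P_k''=\partial_tP_{k-1}+\dot X(P_{k-1}-P_{k-1}'),\qquad P_0=r.$$
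So each $P_k$ is a polynomial in $r$. Adding a constant to $H_k$ adds that constant times $r-1$ to $P_k$. We choose these constants successively so that $P_k(0)=0$. Then we set
$$b_k(\dot X,\dots,X^{(k)})=P_k'(0).$$
This polynomial has weight $k$ and depends only on $f$.

## 4. The outer expansion

We seek series $X=\sum\varepsilon^kX_k(s)$ and $v=\sum\varepsilon^kv_k(s,y)$, with $\partial_sv_k=\partial_y^2v_k$ on $y>0$, such that
$$v(s,\varepsilon X)=0,\qquad v_y(s,\varepsilon X)=e^X\Big(1+\sum_{k\ge1}\varepsilon^{2k}b_k(\partial_sX,\dots,\partial_s^kX)\Big).\tag{4.1}$$
These are identities of formal series, with $v$ expanded at $y=0$.

Let $p_d(s)=ds^{-1}G_s(d)$ be the Poisson kernel of the half-line. It satisfies $p_d*p_{d'}=p_{d+d'}$ for convolution in time. Set
$$p=p_1,\qquad\rho(s,y)=s^{-1}G_s(y-1),\qquad\omega(s,y)=2+s^{-1}+\log(1+s)+y/\sqrt s.$$
Call a smooth function $\varphi(s)$ *tame* if each $(s\partial_s)^i\varphi$ is bounded by a power of $\omega(s,0)$. Tame functions form an algebra that is stable under $\partial_s$ and contains $\log p$.

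**Lemma 3.** *System (4.1) has a solution with all $X_k$ tame, $X_0=\log p$, and*
$$v_k=\mu_k\big[(-1)^kG_s^{(k)}(y-1)-G_s^{(k)}(y+1)\big]+w_k,\qquad w_k=p_y*(p\varphi_k),\tag{4.2}$$
*where the $\varphi_k$ are tame and $\varphi_0=0$. For $s>0$ and $y\ge0$, with $C$ depending also on $k$ and $i$,*
$$|w_k|\le\omega^Cp_{1+y},\qquad|\partial_y^iv_k|\le\omega^Cs^{(1-i)/2}\rho,\qquad|v_k|\le\omega^C(1+y)\rho\ \text{ if }k\ge1.\tag{4.3}$$

*Proof.* We first prove (4.3) for an arbitrary tame $\varphi_k$. For the bracket in (4.2) the bounds follow by differentiation. One uses $\mu_1=0$ and, for $k=0$, the formula $v_0=s\rho\,(1-e^{-y/s})$.

The operator $\Theta\varphi=\partial_s(s\varphi)$ satisfies Leibniz's rule for convolution. For $0<\vartheta\le\frac12$ and $0<\sigma\le s$,
$$|\Theta^ip_y(\sigma)|\le C\vartheta^{-i}p_{(1-\vartheta)y}(\sigma),\qquad|\Theta^i(p\varphi_k)(\sigma)|\le(\omega(s,0)/\vartheta)^Cp_{1-\vartheta}(\sigma).$$
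Convolving and choosing $\vartheta^{-1}=2+(1+y)^2/s$, we get $|\Theta^iw_k|\le\omega^Cp_{1+y}$. By the heat equation,
$$|\partial_y^iw_k|\le\omega^Cs^{-i/2}p_{1+y}$$
for even $i$. Integration from $y=+\infty$ gives the same bound for odd $i$. Since $p_{1+y}\le(1+y)\rho\le\omega\sqrt s\,\rho$, (4.3) follows. In particular, every $\partial_y^iv_k(\cdot,0)/p$ is tame.

At order zero, (4.1) holds with $X_0=\log p$, because $\partial_yv_0(s,0)=p$. At order $k\ge1$, the first equation expresses $v_k(\cdot,0)/p=\varphi_k$ as a polynomial in tame functions already constructed. The second equation then does the same for $X_k$. ∎

Define
$$c_{k-1}=\int_0^\infty v_k(s,0)\,ds\qquad(k\ge1).$$
The recursion gives the polynomial dependence stated in Theorem 2. The first term of (4.2) has first moment 1 for $k=0$, and 0 otherwise. Also $\partial_s\int_0^\infty yw_k\,dy=v_k(s,0)$. Hence
$$\int_0^\infty yv_0\,dy=1,\qquad\int_0^\infty yv_k\,dy=c_{k-1}+O(s^{-1/2}\log^Cs)\quad(k\ge1,\ s\ge2).\tag{4.4}$$

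### The first three constants

Put $q=\partial_yv_1(\cdot,0)$. Since $\partial_y^2v_0(s,0)=0$, the first orders of (4.1) read
$$v_1(s,0)=-p\log p,\qquad pX_1=q,\qquad v_2(s,0)=-(1+\log p)\,q.$$
With $r=1/(4s)$, the measure $p\,ds$ becomes $(\pi r)^{-1/2}e^{-r}dr$, and
$$\log p=\log(4/\sqrt\pi)+\tfrac32\log r-r.$$
Under this measure, $r$ has mean $\frac12$ and $\log r$ has mean $-\gamma-2\log2$. This gives the value of $c_0=-\int p\log p$ in (1.3).

The Laplace transform of $p_y$ is $e^{-y\sqrt\kappa}$, so $\hat q(\kappa)=\sqrt\kappa\,\widehat{p\log p}(\kappa)$. Therefore $\int q=0$ and
$$\int\frac qs\,ds=\int_0^\infty\hat q\,d\kappa=\frac{\sqrt\pi}2\int s^{-3/2}p\log p\,ds,$$
$$\int q\log s\,ds=-\int_0^\infty\hat q\,\frac{d\kappa}\kappa=-\sqrt\pi\int s^{-1/2}p\log p\,ds.$$
It follows that
$$c_1=\int q\Big(\frac32\log s+\frac1{4s}\Big)ds=\int_0^\infty(r-3)e^{-r}\Big(\log\frac4{\sqrt\pi}+\frac32\log r-r\Big)dr=\frac52+3\gamma+\log\frac\pi{16}.$$

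Finally, write $b_1(\dot X)=b\dot X$. Up to terms independent of $f$ and the data, (4.1) and (4.2) give
$$\partial_yv_2(s,0)=\mu_2p',\qquad pX_2=(\mu_2-b)p',\qquad v_3(s,0)=-(\mu_2-b)p'-\mu_2p'\log p.$$
The last expression has integral zero, so $c_2$ is an absolute constant.

## 5. The approximate solution

From now on $t_0\le t\le T$, and $X(t)=\sum_{k\le N}\varepsilon^kX_k(\varepsilon^2t)$. By tameness,
$$X=\log p+o(1)=O(\lambda^3),\qquad X^{(i)}\prec t^{-i}\prec\varepsilon^{2i}.$$

**The outer function.** Put $V^{\rm out}=\Lambda\sum_{k\le N}\varepsilon^kv_k$, an exact solution of the heat equation on $z>0$. For $0\le z\le3R$ we have $\omega\prec1$ and $y/s\prec1$. Lemma 3 therefore gives
$$z\rho\prec\Lambda v_0\le z\rho,\qquad V^{\rm out}-\Lambda v_0\prec(1+\varepsilon z)\rho,\qquad\partial_z^iV^{\rm out}\prec t^{(1-i)/2}\rho.\tag{5.1}$$
So we can fix $\ell=\lambda^{C_1}$, with $C_1\ge6$, such that
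$$\tfrac12\Lambda v_0\le V^{\rm out}\le2\Lambda v_0,\qquad|V^{\rm out}_z|\le\tfrac14V^{\rm out}\qquad(\ell\le z\le3R).\tag{5.2}$$

**The inner function.** On $|\zeta|\le4\ell$ put $h^{\rm in}=X+\sum_{k\le N}H_k$. By construction,
$$\partial_\zeta^i(h^{\rm in}-X)\prec t^{-1}\quad(i\le2),\qquad\mathcal N[h^{\rm in}]\prec t^{-N-1}.\tag{5.3}$$
Let $u^{\rm in}$ have displacement $h^{\rm in}$, and put $V^{\rm in}=e^{z-B}u^{\rm in}=e^{h^{\rm in}}W(\zeta)$.

**Matching.** We claim that
$$\partial(V^{\rm in}-V^{\rm out})\prec\varepsilon^Np\qquad\text{for }\ell\le z\le2\ell,\quad\partial\in\{1,\partial_t,\partial_z,\partial_z^2\}.\tag{5.4}$$
Consider the formal series $\varepsilon^{-1}v(s,\varepsilon z)$ and $e^X\mathcal V(z-X)$, expanded in $\varepsilon$ at fixed $(s,z)$. Their coefficients are polynomials in $z$. Both are annihilated by $\varepsilon^2\partial_s-\partial_z^2$. By (4.1), they have the same value and $z$-derivative at $z=X$. The first nonzero coefficient of their difference would thus be affine in $z$ with a double zero at $X_0$. Hence the two series coincide.

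By (4.3) and Taylor's formula at $y=0$, $V^{\rm out}$ agrees with the terms of order less than $N$ up to an error $\prec\varepsilon^Np$, including the listed derivatives.

The same holds for $V^{\rm in}$. First replace $H_k$ by $H_k^\infty$ and $W(\zeta)$ by $\zeta$. By (3.3), this costs $O(e^{-c\ell}p)$, including the listed derivatives. The result is $e^X$ times the function defined by the truncation of (3.4). That function is smooth in $z-X$ and the $X^{(i)}$, with each derivative $\prec1$, so Taylor's formula applies. This proves (5.4).

**Gluing.** Choose a cutoff $\chi(z)$ with bounded derivatives, equal to 1 for $z\le\ell$ and to 0 for $z\ge2\ell$. On $-3\ell\le z\le3R$ put
$$\tilde V=\chi V^{\rm in}+(1-\chi)V^{\rm out},\qquad\tilde u=e^{B-z}\tilde V.$$
By (5.2)–(5.4), $0<\tilde u<1$ and $\tilde u_z<0$. For $z\ge\ell$ we have $\frac12\tilde u\le|\tilde u_z|\le2\tilde u$ and $\tilde u\le e^{-\ell/2}$.

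**Lemma 4.** *The displacement $\tilde h$ of $\tilde u$ is defined on $\Omega=\{t_0\le t\le T,\ -\ell\le\zeta\le R(t)\}$ and satisfies there*
$$\mathcal N[\tilde h]\prec\varepsilon^N,\qquad\tilde h'\prec t^{-1/2},\qquad a\tilde h'\prec t^{-1},\qquad\tilde h''\prec t^{-1},\tag{5.5}$$
$$\tilde h=-\frac{(\zeta-\Lambda)^2}{4t}+O(\lambda).\tag{5.6}$$
*Moreover,*
$$|u/\tilde u-1|\le\eta\qquad\text{for }t=t_0,\ |z-\Lambda|\le\Lambda/2.\tag{5.7}$$

*Proof.* Where $z\le\ell$, (5.5) and (5.6) follow from (5.3). Let $z\ge\ell$. By (5.4),
$$\mathcal P[\tilde u]=e^{B-z}(\tilde V_t-\tilde V_{zz})+g(\tilde u)\prec\varepsilon^N\tilde u.$$
With (3.1), this gives the bound on $\mathcal N[\tilde h]$.

Write $r=z-X$ and $\tilde V=e^Xre^Q$. By (5.1) and (5.2), $Q=O(\lambda^4)$. We claim that
$$\partial_z^iQ\prec z^{2-i}/t\qquad(i\le2).\tag{5.8}$$
For $z\ge\lambda^{-2}\sqrt t$ this follows directly from (5.1) and (5.2). For smaller $z$ we have $y\le\min(s,\sqrt s)$, so $\rho\asymp p$ and $e^Q\asymp1$. Let $E=e^{-X}\tilde V-r$. On $[\ell,2\ell]$, (5.3) and (5.4) give $E,E_z,E_{zz}\prec1/t$. For $z\ge2\ell$, (5.1) gives $E_{zzz}\prec1/t$. Integration yields $\partial_z^iE\prec z^{3-i}/t$, and (5.8) follows from $e^Q=1+E/r$.

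The relation $\tilde u=U(\zeta)$ reads
$$r-\log r-Q=\zeta-\log W(\zeta).$$
Hence $|r-\zeta|\le2|Q|+e^{-c\ell}$. In particular $\zeta=z+O(\lambda^4)$, so $\tilde h$ is defined on $\Omega$. Also $r-\zeta\prec\zeta^2/t$ by (5.8). Differentiating the relation gives
$$\tilde h'=\frac{Q_z+1/r-W'/W}{1-1/r-Q_z}\prec\frac\zeta t.$$
One more differentiation gives $\tilde h''\prec1/t$. Since $|a|\le C/\zeta$ here, (5.5) follows.

For (5.6), use $e^{\tilde h}=\tilde V/W(\zeta)$, (5.1), (5.2) and $\log\rho=-(z-\Lambda)^2/(4t)+O(\lambda)$.

In the range of (5.7), the image terms and the $w_k$ in (4.2) are $\prec G_s(y+1)\le e^{-\lambda^3/2}G_s(y-1)$. So Lemma 1(a) gives $u/\tilde u-1\prec\varepsilon^{N+1}$. ∎

## 6. Comparison and proof of Theorem 2

At time $t_0$ we know that $u\approx\tilde u$ only near $z=\Lambda$, far from the front. We therefore deform $\tilde h$ strongly wherever it lies below about $-\lambda^2$. Let
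$$\Phi(w)=\log(1+e^w),\qquad\theta(t)=-\lambda^2-4t^{-1/4},\qquad K^+=1,\qquad K^-=-\lambda^6.$$
On $\Omega$ define
$$h^\pm=\tilde h+K^\pm\,\Phi(\theta-\tilde h)\pm\varepsilon^{N-1}t.$$
Then $h^\pm\prec1$ and $(h^\pm)'\prec t^{-1/2}$. So $h^\pm$ is the displacement of a function $u^\pm$ on the domain
$$D^\pm=\{(t,\zeta+h^\pm(t,\zeta)):(t,\zeta)\in\Omega\}\subset\{-\Lambda\le z\le2R\}.$$
On these domains $u$ is a classical solution of $\mathcal P[u]=0$.

**Proposition 5.** *We have $u\le(1+\eta)u^+$ on $D^+$ and $u\ge(1-\eta)u^-$ on $D^-$.*

*Proof.* **Differential inequalities.** Write $h=h^\pm$, $K=K^\pm$ and $F=1-K\Phi'$, where $\Phi'$ is evaluated at $\theta-\tilde h$. Then
$$h'=F\tilde h',\qquad h''=F\tilde h''+K\Phi''\tilde h'^2.$$
Using $\Phi''=\Phi'(1-\Phi')$ and $\dot\theta=t^{-5/4}$, we obtain the identity
$$\mathcal N[h]=F\mathcal N[\tilde h]+K(1-K)\Phi'^2\tilde h'^2+K\Phi't^{-5/4}\pm\varepsilon^{N-1}+\big(\mathcal R[h]-F\mathcal R[\tilde h]\big).$$
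The second term vanishes for $K^+$ and is nonpositive for $K^-$. We have $h'-\tilde h'=-K\Phi'\tilde h'$ and $h''-\tilde h''\prec\Phi'/t$. By (5.5), the last bracket is therefore $\prec\Phi't^{-3/2}$, and the third term absorbs it. The first term is $\prec\varepsilon^N$. Hence
$$\pm\mathcal P[u^\pm]\ge\tfrac12\varepsilon^{N-1}|u_z^\pm|.$$

Next, for $0\le w\le1$,
$$\pm\big[(1\pm\eta)f(w)-f((1\pm\eta)w)\big]=\eta\big(f(w)-wf'(w)\big)+O(\eta^2w^2).$$
This is nonnegative for $w\ge1-c$, because $f'(1)<0$. It is always at least $-C\eta w$. Where $u^\pm\le1-c$ we have $|u_z^\pm|\ge c'u^\pm$. Since $\eta=\varepsilon^N$, we conclude that
$$\pm\mathcal P[(1\pm\eta)u^\pm]\ge0.$$

**The parabolic boundary of $D^+$.** Since $h^+\ge\max(\tilde h,\theta)$, we have $u^+\ge\max(\tilde u,U(z+2\lambda^2))$. On the initial line with $|z-\Lambda|\le\Lambda/2$, the ordering follows from (5.7). On the rest of that line and on the right side, it follows from Lemma 1(b). On the left side, $(1+\eta)U(-\ell)\ge1\ge u$.

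**The parabolic boundary of $D^-$.** Wherever $\tilde h\le\theta$ we have $h^-\le-\lambda^5$. There $u^-\le U(z+\lambda^5)$, and Lemma 1(c) gives the ordering. By (5.6), this covers the right side.

At points of the initial line where $\tilde h>\theta$, (5.6) gives $|z-\Lambda|\le C\Lambda\lambda^{-1/2}$. There $u^-\le\tilde u$, and (5.7) applies. On the left side $z\le-\ell+C\lambda$, so $u\ge1-\eta$ by Lemma 1(c).

The comparison principle completes the proof. ∎

*Proof of Theorem 2.* Let $t=T$ and $2\ell\le z\le\lambda\sqrt T$. These points lie in $D^+\cap D^-$. At the corresponding $\zeta$, (5.6) gives $\theta-\tilde h\le-\lambda^2/2$. Hence $|h^\pm-\tilde h|\le2\varepsilon^{N/2-1}$. Since $|\tilde u_z|\le2\tilde u$, Proposition 5 yields
$$V(T,z)=V^{\rm out}(T,z)\big(1+O(\varepsilon^{N/2-1})\big).$$

By (2.1) and (4.3), the ranges $0\le z\le2\ell$ and $z\ge\lambda\sqrt T$ contribute $\prec\Lambda^2T^{-1/2}$ to the first moments of $V$ and $|V^{\rm out}|$. For the second range, take $\kappa=\lambda/(2\sqrt T)$ in (2.1).

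Now (4.4) at $s=\varepsilon^2T$ and Lemma 2 give
$$J(\infty)=\Lambda^3\Big(1+\sum_{k=1}^Nc_{k-1}\varepsilon^k+O(\lambda\varepsilon^{N/8})\Big).$$
Since $2\sqrt\pi\alpha=M\Lambda^{-2}J(\infty)$ and $N/8=n+3$, the theorem follows. ∎

## 7. Proof of Theorem 1

As in [W], the even function $u^\beta(t,|x|)$ solves (1.4) with $\phi=0$ and
$$j(t)=\beta^{-1}\big(u^\beta(t,0^-)-u^\beta(t,0^+)\big).$$
By (W2), $0\le j\le1/\beta$. By Lemma 2 and (W3), its amplitude $\alpha$ equals $\alpha_\beta$.

On each half-line, $u^\beta$ solves a Neumann problem with boundary flux of size $j$. Duhamel's formula and Gronwall's inequality give
$$\sup_{x<0}|u^\beta-u_{\rm N}|+\sup_{x>0}u^\beta\le C\beta^{-1}e^{Ct}.$$
Hence, for some $c>0$,
$$|\beta j(t)-u_{\rm N}(t,0)|\le\min(1,C\beta^{-1}e^{Ct})\le C\beta^{-c}e^{t/4}.$$
It follows that $\beta M=2I+O(\beta^{-c})$ and $\bar\xi=-2I_1/I+O(\beta^{-c})$. Likewise, each $\mu_k$ converges at rate $O(\beta^{-c})$.

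Thus Theorem 2 applies with a fixed $C_0$. Replacing $\beta M$, $\bar\xi$ and the $\mu_k$ by their limits causes relative errors smaller than every power of $1/\Lambda$. With $\Lambda$ as in Theorem 1, we obtain
$$\alpha_\beta=\frac I{\sqrt\pi\,\beta}\Big(\Lambda+\sum_{k=0}^nc_k\Lambda^{-k}+O(\Lambda^{-n-1})\Big).$$
Substituting into $\tau_\beta=\frac12\log(\alpha_0/\alpha_\beta)$ proves the theorem. ∎

## 8. Proof of Theorem 3

Fix $\beta_0\ge0$. Let $u=u^{\beta_0}$ and $\beta=\beta_0+\sigma\ge0$, and put $w_\sigma=(u^\beta-u)/\sigma$. Away from the interface,
$$\partial_tw_\sigma=\partial_x^2w_\sigma+k_\sigma w_\sigma,\qquad k_\sigma=\int_0^1f'\big(u+\vartheta(u^\beta-u)\big)\,d\vartheta.$$
In [W], concavity supplies the bound $k_\sigma\le1$. We replace it by a strict supersolution that grows slowly in time. By (W3), it is needed only up to time $|\sigma|^{-3}$.

**Step 1: finite times.** Let $d(t)=u_x(t,0)$. By (W2) and (2.2), applied to $u(t+1,|x|)$, we have $1-u\le Ce^{-ct}$ on $|x|\le3$. Recall that $u_0$ vanishes near 0. Local Schauder estimates then give
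$$d(0)=0,\qquad|d(t)|+|d'(t)|\le Ce^{-ct}\quad(t\ge0).$$
For $\beta_0=0$ these are interior estimates. For $\beta_0>0$, apply the Neumann and Robin estimates to the even and odd parts of $1-u$, and use $\beta_0d=u(t,0^+)-u(t,0^-)$.

Choose $\psi_0$ supported in $[-1,1]$, smooth away from 0, and equal to $\frac12\operatorname{sgn}x$ near 0. Then $\hat u=u+\sigma d\psi_0$ satisfies the interface conditions with resistance $\beta$. So does $Z=(u^\beta-\hat u)/\sigma$. It has zero initial datum and solves
$$Z_t=Z_{xx}+k_\sigma Z+\big(d\psi_0''+k_\sigma d\psi_0-d'\psi_0\big)\qquad(x\ne0).$$
The Duhamel series and (W1) give
$$|Z|+|w_\sigma|\le C_t\,e^{-(|x|-1)_+^2/(4t)},\tag{8.1}$$
with $C_t$ locally bounded and independent of $\sigma$. Hence $k_\sigma\to f'(u)$ as $\sigma\to0$. Dominated convergence in the series shows that $w_\sigma$ has a pointwise limit $w$. By (8.1), $\mathcal J_t[w_\sigma]\to\mathcal J_t[w]$ for each $t$.

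**Step 2: weighted convergence to the wave.** In this section let
$$z=x-m(t)-\log\alpha_{\beta_0}+B,\qquad\varrho(z)=e^{-z_+/2}.$$
Then $u-U(z)\to0$ uniformly on $\mathbb R$. For $x\ge-t$ this follows from (1.1) and (W2). For $x\le-t$, compare $u$ with the solution of the Dirichlet heat equation on $x<0$.

Next, $v=e^zu$ satisfies $v_t-v_{zz}+\frac3{2t}(v_z-v)\le0$ in the variables $(t,z)$. For large $t$, the function $C(1+z+\sqrt{1+z})$ is a supersolution on $0\le z\le2t^{1/8}$. Together with (W3), this gives $u\le C(1+z)e^{-z}$ for all $z\ge0$. Consequently
$$\sup_x|u-U(z)|/\varrho(z)\to0\qquad(t\to\infty).\tag{8.2}$$

**Step 3: a strict supersolution.** Let $\mathcal L=-\partial_z^2-2\partial_z-f'(U)$. Solve $\varphi''+2a\varphi'=-e^{-|z|/2}$ by (3.2). Then $\varphi'$ is negative, is $O(e^{z/2})$ at $-\infty$, and is $O(z^{-2})$ at $+\infty$. Normalize $\varphi(+\infty)=1$. Then $1\le\varphi\le C$ and
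$$\mathcal L(|U'|\varphi)=|U'|e^{-|z|/2}.$$

Let $\chi_1$ be a smooth cutoff equal to 1 for $z\le-1$ and to 0 for $z\ge0$. Near $-\infty$, $\mathcal L\chi_1=-f'(U)\ge c$. Choosing first $C_2$ and then $z_0$ large, we find that
$$\psi(z)=\chi_1(z)+C_2\big(1-\chi_1(z+z_0)\big)|U'|\varphi$$
is positive and satisfies $\mathcal L\psi\ge c\varrho\psi$. It equals 1 near $-\infty$, and $\psi'/\psi=-1+1/z+O(z^{-2})$ at $+\infty$.

Put $\Psi(t,x)=t^{1/4}\psi(z)e^{-2z_+^2/(9t)}$, which is $C^1$ and piecewise $C^2$. For $z>0$, direct calculation gives
$$\frac{\Psi_t-\Psi_{xx}-f'(U)\Psi}{\Psi}=\frac{\mathcal L\psi}{\psi}+\frac1t\Big(\frac1{12}+O\Big(\frac1{1+z}\Big)\Big)+\frac{2z(z-27)}{81t^2}.$$
For $z<0$ the left side equals $\mathcal L\psi/\psi+O(1/t)$. The terms added to $\mathcal L\psi/\psi$ are thus positive beyond a fixed $z_1$, and $O(1/t)$ for $z\le z_1$. So for large $t$,
$$\Psi_t-\Psi_{xx}-f'(U)\Psi\ge\tfrac c2\varrho\Psi.\tag{8.3}$$

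**Step 4: comparison.** For large $t$ we have $\Psi=t^{1/4}$ on $|x|\le1$. So, for $C_3\ge1$, the functions $u_\pm=\hat u\pm C_3|\sigma|\Psi$ satisfy the interface conditions with resistance $\beta$. By (8.3),
$$\pm\big(\partial_tu_\pm-\partial_x^2u_\pm-f(u_\pm)\big)\ge C_3|\sigma|\Psi\Big(\frac c2\varrho-C|u-U|-CC_3|\sigma|\Psi\Big)-C|\sigma|e^{-ct}\mathbf 1_{|x|\le1}.$$
For $t\le|\sigma|^{-3}$ we have $|\sigma|\Psi\le C|\sigma|^{1/4}\varrho$.

Choose the constants in this order. First take $t_1$ large, using (8.2). Next take $C_3$ such that $|Z|\le C_3\Psi$ at time $t_1$; this is possible by (8.1), since $\frac29<\frac14$. Finally take $|\sigma|$ small. The right side above is then nonnegative for $t_1\le t\le|\sigma|^{-3}$, and comparison gives $|Z|\le C_3\Psi$ on that interval. In particular,
$$e^{x-2t}|w_\sigma|\le Ct^{-5/4}(1+z)e^{-2z^2/(9t)}\qquad(z\ge0,\ \ t_1\le t\le|\sigma|^{-3}).\tag{8.4}$$

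**Step 5: the moment.** Let $x_*(t)=m(t)+t^{1/8}$. For $x\ge x_*$, (W3) gives $|1-k_\sigma|\le Ce^{-t^{1/8}/2}$. Integration by parts and (8.4) yield, for $t_1\le t\le|\sigma|^{-3}$,
$$\frac d{dt}\mathcal J_t[w_\sigma]=e^{x_*-2t}w_\sigma(t,x_*)-(\dot x_*-2)\int_{x_*}^\infty e^{x-2t}w_\sigma\,dx-\mathcal J_t[(1-k_\sigma)w_\sigma]=O(t^{-9/8}).$$
Integrate up to time $|\sigma|^{-3}$, and apply (W3) at that time to both $u^\beta$ and $u$. This gives
$$\Big|2\sqrt\pi\,\frac{\alpha_\beta-\alpha_{\beta_0}}\sigma-\mathcal J_t[w_\sigma]\Big|\le Ct^{-1/8}+C|\sigma|^{1/8}.$$
Let $\sigma\to0$ and then $t\to\infty$. The difference quotient converges, and so does $\mathcal J_t[w]$. Therefore $\tau_\beta$ is differentiable at $\beta_0$, with
$$\tau'_{\beta_0}=-\frac1{4\sqrt\pi\,\alpha_{\beta_0}}\lim_{t\to\infty}\mathcal J_t[w].\qquad∎$$
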